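\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Sim}{\operatorname{Sim}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title[A Tukia-type theorem for Carnot-by-Carnot groups]{A short proof of the Tukia-type theorem for Carnot-by-Carnot groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dymarz, Fisher and Xie proved that a uniform quasisimilarity group of a Carnot-by-Carnot group, for which almost every point is a radial limit point, is biLipschitz conjugate to a group of similarities. We give a short proof, with no case distinctions and no amenability hypothesis. One blow-up makes the group affine along the invariant foliation and on its space of leaves. One application of the Markov--Kakutani theorem then turns a normal subgroup of its closure into the group of all left translations, and this forces the whole group to be affine.
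\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

{\bf Motivation.} A group that quasi-acts on a negatively curved space acts on the boundary with uniformly bounded distortion. Many proofs of quasi-isometric rigidity depend on removing this distortion by a change of coordinates. Sullivan \cite{S81} and Tukia \cite{T86} did this for spheres. For solvable groups the relevant boundary is a nilpotent Lie group $N$ with a family of dilations. The line was treated by Farb--Mosher \cite{FM99}, and abelian groups by Dymarz \cite{D10} and Dymarz--Xie \cite{DyX16}. Dymarz--Fisher--Xie treated Carnot groups in \cite{DFXa} and Carnot-by-Carnot groups in \cite{DFX}. The last result is the main theorem of \cite{DFX}, where it is applied to the quasi-isometric rigidity of SOL-like groups. Our purpose is to give a short proof of it.

\medskip
{\bf The Tukia-type theorem.} Let $N$ be a simply connected nilpotent Lie group, and let $D$ be a diagonalizable derivation of its Lie algebra $\mathfrak n$ with positive eigenvalues. Write $V$ for the eigenspace of the smallest eigenvalue and $\mathfrak w$ for the subalgebra that $V$ generates.

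\begin{definition}
The pair $(N,D)$ is \emph{Carnot-by-Carnot} if $\mathfrak w$ is a proper ideal, the quotient $\mathfrak n/\mathfrak w$ is a Carnot algebra, and $D$ acts on this quotient as a multiple of its Carnot derivation.
\end{definition}

A left invariant distance $d$ that induces the manifold topology is \emph{$D$-homogeneous} if each automorphism $e^{tD}$ multiplies it by $e^t$. Any two such distances are biLipschitz equivalent. BiLipschitz maps are always bijections here, and $\Sim(N,d)$ is the group of bijections that multiply $d$ by a constant. A $D$-homogeneous distance $d_0$ is \emph{maximally symmetric} if, for every $D$-homogeneous $d$, some biLipschitz automorphism conjugates $\Sim(N,d)$ into $\Sim(N,d_0)$.

A group $\Gamma$ of bijections of $N$ is a \emph{uniform quasisimilarity group} if there are $\Lambda\ge1$ and numbers $C_h>0$ such that
\[
\Lambda^{-1}C_h\,d(x,y)\le d(hx,hy)\le \Lambda C_h\,d(x,y)\qquad(h\in\Gamma,\ x,y\in N).
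\]
We call $\xi\in N$ a \emph{limit point} of $\Gamma$ if some sequence $h_i\in\Gamma$ satisfies $h_i(x)\to\xi$ for all $x\in N$. For a \emph{radial} limit point \cite[Section 8.2]{DFX} one asks that, for $x\ne y$, the top of the geodesic from $h_i(x)$ to $h_i(y)$ in $N\rtimes_D\R$ tend to $\xi$ while staying near a geodesic that ends at $\xi$. This forces $h_i(x)\to\xi$ and $h_i(y)\to\xi$, so radial limit points are limit points.

\begin{theorem}\label{main}
Let $(N,D)$ be Carnot-by-Carnot, with a maximally symmetric $D$-homogeneous distance $d_0$. Let $\Gamma$ be a uniform quasisimilarity group of $N$ whose limit points are dense; this holds if almost every point is a radial limit point. Then $F_0\Gamma F_0^{-1}\subset\Sim(N,d_0)$ for some biLipschitz map $F_0$ of $N$.
\end{theorem}

This contains \cite[Theorem 1.2]{DFX}, where $\Gamma$ is also assumed to be locally compact and amenable if $\dim\mathfrak w=1$. We claim novelty only for the proof. Our hypothesis implies that the closure of $\Gamma$ is cocompact on distinct pairs (Proposition \ref{scale}). For such groups Deng and Ni \cite[Theorem G, Corollary 7.1]{DN26} have already removed the amenability assumption, by showing that the closure is amenable and then applying the theorem of \cite{DFX}.

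\medskip
{\bf Earlier work.} The proof in \cite{DFX} starts from the fibered Tukia theorem of \cite{DFXa} and occupies Sections 5--10 and Appendix C. It puts each group element in a normal form and classifies the biLipschitz shear maps by iterated integrals. It then removes the low layers of the shears with Day's theorem, and treats a critical layer by a second Tukia argument. The cases $\dim\mathfrak w=1$ and $\dim\mathfrak n/\mathfrak w=1$ need separate proofs.

We use no result of \cite{DFX} or \cite{DFXa}. The main new point is to straighten only a transitive solvable normal subgroup, whose elements are already shears up to left translation. The rest of the group then becomes affine because it normalizes the translations. This makes the normal forms, the classification of shears and the second Tukia argument unnecessary. We also replace conformal structures by invariant distances, which work in every dimension.

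Several ideas are borrowed. Blowing up an invariant structure at a good point is Tukia's method \cite{T86}, used along foliations in \cite{D10,DFXa}. Finding a conjugating shear as a fixed point in a compact convex set is due to Dymarz--Xie \cite{DyX16}. That the automorphism induced on a leaf does not depend on the leaf, and that shears take central values, was observed in \cite[Sections 5 and 6]{DFX}; we include the short proofs. Lemma \ref{diff} is a form of the metric differentiation of Kirchheim \cite{K94} and Pauls \cite{Pa01}. The link between the modular function and the scaling of the boundary appears in \cite{CCMT15,DN26}. Recognizing affine maps as those that normalize the translations is classical, and is used in \cite{KLD17}.

\medskip
{\bf Structure of the paper.} Section \ref{outline} is an outline, and Section \ref{prelim} fixes notation and states the results we quote. Sections \ref{sec-scale}--\ref{sec-shear} contain the three steps of the proof.

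\section{Outline of the proof}\label{outline}

Let $W$ be the connected subgroup with Lie algebra $\mathfrak w$, and let $G$ be the closure of $\Gamma$.

\smallskip
{\bf The scale homomorphism (Section \ref{sec-scale}).} The group $G$ is locally compact and acts transitively on $N$. A power $\chi$ of its modular function gives the scaling factor of each element up to a uniform constant.

\smallskip
{\bf Fiber affine maps (Section \ref{sec-fiber}).} Using $\chi$ we define distances on $N$ and $N/W$ that $G$ scales exactly. After one blow-up, which amounts to a conjugation, lengths of curves for these distances are left invariant. Hence $G$ acts by affine maps on the cosets of $W$ and on $N/W$.

\smallskip
{\bf Shear maps (Section \ref{sec-shear}).} The elements whose two linear parts are trivial form a transitive solvable normal subgroup $U$. It acts affinely on a compact convex set of biLipschitz shears. A fixed point conjugates $U$ onto the group of left translations, and therefore conjugates $G$ into the affine group.

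\section{Preliminaries}\label{prelim}

\subsection{Homogeneous distances}
We identify $N$ with $\mathfrak n$ by the exponential map. The identity element is $0$, Lebesgue measure is invariant under left and right translations, and continuous automorphisms are linear. We write $L_x$ for left translation by $x$. An \emph{affine} map is an automorphism followed by a left translation. The notation $A\asymp B$ means that $A/B$ lies between two positive constants that do not depend on the variables.

Let $\lambda_1$ be the smallest eigenvalue of $D$, and put $\delta_t=e^{(\log t)D/\lambda_1}$. Thus $\delta_tv=tv$ for $v\in V$. By \cite[Theorem 2]{HS90} there is a $(D/\lambda_1)$-homogeneous distance on $N$. From now on $d$ denotes this distance, and $|x|=d(0,x)$.

Two continuous functions that are positive away from $0$ and homogeneous of the same degree are comparable, by compactness. So $d\asymp d_0^{\lambda_1}$, and $d$ and $d_0$ have the same biLipschitz maps and the same uniform quasisimilarity groups. Likewise
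\[
|x|\asymp\|x\|:=\max_\lambda |x_\lambda|_{e}^{1/\lambda},
\]
where $x_\lambda$ is the component of $x$ in the $\lambda$-eigenspace of $D/\lambda_1$ and $|\cdot|_e$ is a Euclidean norm. The sets $\{\|x\|\le r\}$ are compact and convex. The measure of a $d$-ball is a constant times a power of its radius, so the Lebesgue density theorem holds in $(N,d)$ \cite[Theorem 1.8]{H01}.

The group $W$ is a Carnot group with first layer $V$ and dilations $\delta_t$, so $d|_W$ is comparable to a Carnot--Carath\'eodory distance $d_{CC}$. Put $\bar N=N/W$, write $x\mapsto\bar x$ for the projection, and fix a Carnot--Carath\'eodory distance $\bar d$ on $\bar N$. The map $\delta_t$ induces on $\bar N$ the Carnot dilation by $t^\alpha$, where $\alpha>1$ because $V\subset\mathfrak w$. By homogeneity again,
\begin{equation}\label{quot}
\dist(xW,yW)\asymp\bar d(\bar x,\bar y)^{1/\alpha}.
\end{equation}

\subsection{BiLipschitz maps}

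\begin{lemma}\label{basic}
\begin{enumerate}
\item Every Lipschitz curve in $N$ lies in a coset of $W$. Every biLipschitz map $F$ of $N$ permutes these cosets, and so induces a biLipschitz map $\bar F$ of $\bar N$.
\item A biLipschitz automorphism of $N$, $W$ or $\bar N$ commutes with the dilations.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{quot} the projection of a Lipschitz curve is $\alpha$-H\"older for $\bar d$. As $\alpha>1$, it is constant. Conversely, any two points of a coset are joined by a Lipschitz curve, since $d|_W\asymp d_{CC}$. Hence $F$ permutes the cosets, and $\bar F$ is biLipschitz by \eqref{quot}.

(2) Let $\phi$ be such an automorphism of $N$, and let $x$ lie in the $\lambda$-eigenspace. Then $\|t\phi(x)\|\le C\|tx\|=Ct^{1/\lambda}\|x\|$ for all $t>0$. Letting $t\to0$ and $t\to\infty$ shows that $\phi(x)$ has no component in any other eigenspace. The same argument applies to $W$ and $\bar N$.
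\end{proof}

\subsection{Three quoted results}

\begin{theorem}[{\cite[Theorem 2.7.6]{BBI01}, \cite{P89}}]\label{curves}
A Lipschitz curve $\eta$ in a metric space $(X,\rho)$ has a speed $\lim_{\epsilon\to0}\rho(\eta(t),\eta(t+\epsilon))/|\epsilon|$ at almost every $t$, and its length is the integral of its speed. If $X$ is a Carnot group with a Carnot--Carath\'eodory distance $\rho$, then for almost every $t$ there is a vector $v$ in the first layer with $\rho(\eta(t+\epsilon),\eta(t)\cdot\epsilon v)=o(\epsilon)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 1.2]{KLD17}}]\label{isom}
Let $M$ be a connected nilpotent Lie group with two left invariant distances $\rho_1,\rho_2$ that induce the manifold topology. Every bijective isometry $(M,\rho_1)\to(M,\rho_2)$ is affine.
\end{theorem}

\begin{theorem}[Markov--Kakutani]\label{MK}
A solvable group acting by continuous affine maps on a nonempty compact convex subset of a Hausdorff locally convex space has a fixed point.
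\end{theorem}

The abelian case of Theorem \ref{MK} is in \cite[Theorem 5.23]{R91}. The solvable case follows by induction, since the abelianization acts on the fixed set of the commutator subgroup.

\section{The scale homomorphism}\label{sec-scale}

Let $\Gamma$ be as in Theorem \ref{main}, and let $G$ be its closure in the homeomorphism group of $N$ with the compact-open topology. Fix $x_0$ with $|x_0|=1$ and put $\ell(h)=d(h(0),h(x_0))$. This function is continuous, and for $h,k\in G$ and $x,y\in N$ we have
\[
d(hx,hy)\asymp\ell(h)\,d(x,y),\qquad \ell(hk)\asymp\ell(h)\ell(k).
\]
By the Arzel\`a--Ascoli theorem, applied to the maps and their inverses, the sets
\[
P(c,r)=\{h\in G:\ 1/c\le\ell(h)\le c,\ |h(0)|\le r\}
\]
are compact. So $G$ is a locally compact, $\sigma$-compact group.

\begin{proposition}\label{scale}
There is a homomorphism $\chi:G\to(0,\infty)$ with $\chi\asymp\ell$. The group $G$ is transitive on $N$, and each point of $N$ is fixed by some $g\in G$ with $\chi(g)<1$.
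\end{proposition}

\begin{proof}
{\bf Transitivity.} If $h_i\in\Gamma$ converges pointwise to a limit point, then $\ell(h_i)\to0$. So some $g\in\Gamma$ is $\frac12$-Lipschitz, and it has a fixed point $o$. Since $\ell(g^{m+n})\asymp\ell(g^m)\ell(g^n)$, Fekete's lemma gives $a\in(0,1)$ with
\[
\ell(g^n)\asymp a^n\qquad(n\in\Z).
\]
The closure of the orbit $\Gamma o$ contains every limit point, so it is all of $N$. Given $x\in N$, choose $k_j\in\Gamma$ with $k_j(o)\to x$. Replacing $k_j$ by $k_jg^{n_j}$ does not change $k_j(o)$, and for suitable $n_j$ it makes $\ell(k_j)\asymp1$. A subsequence then converges in $G$ to an element taking $o$ to $x$. Hence $G$ is transitive.

After replacing $g$ by a conjugate we may assume $g(0)=0$. Then for $h\in G$ and $n\in\Z$,
\begin{equation}\label{contract}
\ell(g^nhg^{-n})\asymp\ell(h),\qquad |g^nhg^{-n}(0)|\asymp a^n|h(0)|.
\end{equation}

{\bf The homomorphism.} Let $\mu$ be a left Haar measure on $G$ and $\Delta$ the modular function, so that $\mu(hEh^{-1})=\Delta(h)^{-1}\mu(E)$. We make two observations.

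First, $\log\Delta$ is bounded on each set $\{1/c\le\ell\le c\}$. Indeed, by \eqref{contract} every element of this set is conjugate to an element of one compact set $P(c',1)$.

Second, $\Delta(g)\ne1$. The stabilizer of $0$ has uncountably many cosets, so it is $\mu$-null. Therefore $\mu(P(c,r))\to0$ as $r\to0$, for each $c$. The set $P=P(2,1)$ is a compact neighborhood of the identity, and \eqref{contract} now shows that $\Delta(g)^{-n}\mu(P)=\mu(g^nPg^{-n})\to0$.

Let $\chi$ be the real power of $\Delta$ with $\chi(g)=a$. Given $h\in G$, choose $n$ with $a^n\asymp\ell(h)$. Then $\ell(g^{-n}h)\asymp1$, so $\chi(g^{-n}h)\asymp1$ by the first observation. Thus $\chi(h)\asymp a^n\asymp\ell(h)$. Finally, every point is fixed by a conjugate of $g$.
\end{proof}

Note that \eqref{contract} holds for every $g\in G$ that fixes $0$, with $a=\chi(g)$. If $f$ is biLipschitz, then all of the above remains true for $fGf^{-1}$, with $\chi(fhf^{-1})=\chi(h)$. We keep the name $G$ after such a conjugation.

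\section{Conjugating to fiber affine maps}\label{sec-fiber}

Call a biLipschitz map $h$ of $N$ \emph{fiber affine} if there are automorphisms $A_h$ of $W$ and $B_h$ of $\bar N$ such that
\[
h(xw)=h(x)A_h(w),\qquad \bar h(\bar x)=\bar h(0)B_h(\bar x)\qquad(x\in N,\ w\in W).
\]
In this section we prove the following.

\begin{proposition}\label{fiber}
After conjugation by a biLipschitz map, every element of $G$ is fiber affine.
\end{proposition}

\subsection{Differentiating a distance}

\begin{lemma}\label{diff}
Let $\rho\asymp d$ be a distance on $N$. Almost every $x\in N$ has the following property: for each $v\in V$, the limit
\[
\lim_{t\to0}\ t^{-1}\rho\bigl(x\,\delta_ty,\ x\,\delta_t(yv)\bigr)
\]
exists for all $y\in N$ and is independent of $y$. The same holds for $(\bar N,\bar d)$, with its Carnot dilations and its first layer in place of $\delta_t$ and $V$.
\end{lemma}

\begin{proof}
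The proof is the same for both groups. Replacing $(y,v)$ by $(y',v')$ changes the expression under the limit by at most
\begin{equation}\label{equi}
C\bigl(d(y,y')+d(yv,y'v')\bigr),
\end{equation}
with $C$ independent of $x$ and $t$. So it suffices to treat a countable dense set of vectors $v$, and hence a single $v$.

Put $q_t(z)=t^{-1}\rho(z,z\cdot tv)$ for $t>0$. Each line $t\mapsto z\cdot tv$ is Lipschitz. By Theorem \ref{curves} and Fubini's theorem, $m(z)=\lim_{t\to0}q_t(z)$ exists for almost every $z$. By Egorov's theorem, almost all of $N$ is covered by countably many compact sets $E$ on which the convergence is uniform. In particular $m|_E$ is continuous.

Let $x\in E$ be a density point of such a set, and let $y\in N$. Then $\dist(x\,\delta_ty,E)=o(t)$, so there are points $y_t\to y$ with $x\,\delta_ty_t\in E$. We get
\[
t^{-1}\rho\bigl(x\,\delta_ty_t,\ x\,\delta_t(y_tv)\bigr)=q_t(x\,\delta_ty_t)\longrightarrow m(x).
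\]
By \eqref{equi} we may replace $y_t$ by $y$.
\end{proof}

\subsection{Proof of Proposition \ref{fiber}}

{\bf Invariant distances.} Define
\[
\rho(x,y)=\sup_{h\in G}\frac{d(hx,hy)}{\chi(h)},\qquad
\bar\rho(\bar x,\bar y)=\sup_{h\in G}\frac{\bar d(\bar h\bar x,\bar h\bar y)}{\chi(h)^\alpha}.
\]
By Proposition \ref{scale} and \eqref{quot}, these are distances with $\rho\asymp d$ and $\bar\rho\asymp\bar d$. Each $h\in G$ multiplies $\rho$ by exactly $\chi(h)$, and $\bar h$ multiplies $\bar\rho$ by exactly $\chi(h)^\alpha$.

\smallskip
{\bf The blow-up.} For almost every $x\in N$, the conclusion of Lemma \ref{diff} holds both for $\rho$ at $x$ and for $\bar\rho$ at $\bar x$. After conjugating by a left translation we may assume that $0$ is such a point. Choose $g\in G$ fixing $0$ with $a=\chi(g)<1$. The maps $f_n=\delta_{a^{-n}}\circ g^n$ fix $0$ and are uniformly biLipschitz. Along a subsequence $f_n\to f$ and $f_n^{-1}\to f^{-1}$ locally uniformly, with $f$ biLipschitz. Since $g$ multiplies $\rho$ by $a$,
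\[
\rho(f_n^{-1}y,f_n^{-1}z)=a^{-n}\rho(\delta_{a^n}y,\delta_{a^n}z).
\]
By Lemma \ref{diff}, $\rho(f^{-1}y,f^{-1}(yv))$ is therefore independent of $y$ for each $v\in V$. The same computation on $\bar N$, with $a^\alpha$ in place of $a$, applies to $\bar\rho$ and $\bar f$.

Replace $G$ by $fGf^{-1}$, and replace $\rho,\bar\rho$ by their push-forwards under $f,\bar f$. The properties in the first step are preserved, and in addition
\begin{equation}\label{horizontal}
\rho(y,yv)=\rho(0,v)\qquad(y\in N,\ v\in V).
\end{equation}
The analogous identity holds for $\bar\rho$ and the first layer of $\bar N$.

\smallskip
{\bf Lengths are left invariant.} Let $\eta$ be a Lipschitz curve in $N$. It lies in a coset of the Carnot group $W$. So by Theorem \ref{curves}, for almost every $t$ there is $v\in V$ with $d(\eta(t+\epsilon),\eta(t)\cdot\epsilon v)=o(\epsilon)$. By \eqref{horizontal}, the $\rho$-speed of $\eta$ at almost every such $t$ is $\lim_{\epsilon\downarrow0}\rho(0,\epsilon v)/\epsilon$. The same $v$ serves for every left translate of $\eta$. Hence left translations preserve $\rho$-length.

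Let $\rho_W(w,w')$ be the infimum of the $\rho$-lengths of Lipschitz curves from $w$ to $w'$ in $W$. This distance is left invariant and comparable to $d_{CC}$. For $h\in G$ and $x\in N$, the map
\[
A^x:W\to W,\qquad A^x(w)=h(x)^{-1}h(xw),
\]
is biLipschitz, fixes $0$, and multiplies $\rho$-lengths by $\chi(h)$. So it is an isometry from $(W,\chi(h)\rho_W)$ onto $(W,\rho_W)$, and it is an automorphism by Theorem \ref{isom}. The same argument, with the length distance of $\bar\rho$, shows that $\bar h$ is affine.

\smallskip
{\bf Independence of $x$.} Fix $w\in W$. As $A^x$ commutes with the dilations,
\[
\delta_{1/t}\,h(x\,\delta_tw)=\delta_{1/t}(h(x))\,A^x(w)\longrightarrow A^x(w)\qquad(t\to\infty).
\]
The distance between the left side and the corresponding point for $x=0$ is at most $C\chi(h)\,d\bigl((\delta_{1/t}x)w,\,w\bigr)$, which tends to $0$. Hence $A^x=A^0$, and $h$ is fiber affine. \qed

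\section{Eliminating the shears}\label{sec-shear}

We now assume that $G$ consists of fiber affine maps. The theorem will follow from this proposition.

\begin{proposition}\label{affine}
There is a biLipschitz map $\sigma$ of $N$ such that $\sigma G\sigma^{-1}$ consists of affine maps.
\end{proposition}

\subsection{A transitive normal subgroup}
The fiber affine maps form a group that contains the dilations. The map $\Psi(h)=(A_h,B_h)$ is a continuous homomorphism from this group to $\Aut(W)\times\Aut(\bar N)$. By Lemma \ref{basic}, each $\Psi(\delta_t)$ is central in the image. Let
\[
U=G\cap\ker\Psi ,
\]
a normal subgroup of $G$. Thus $u\in G$ lies in $U$ exactly when $u(xw)=u(x)w$ for all $x\in N$ and $w\in W$, and $\bar u$ is a left translation.

\begin{lemma}\label{U}
The group $U$ is uniformly biLipschitz, solvable, and transitive on $N$.
\end{lemma}

\begin{proof}
Each $u\in U$ is isometric on $W$, so $\ell(u)\asymp1$. This gives the first assertion.

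The homomorphism $u\mapsto\bar u$ has nilpotent image. An element $u$ of its kernel preserves each coset $xW$. In the coordinate $w\mapsto xw$ it acts there as left translation by $x^{-1}u(x)\in W$. So the kernel embeds in a product of copies of $W$ and is nilpotent. Hence $U$ is solvable.

Choose $g\in G$ fixing $0$ with $a=\chi(g)<1$, and put $T=\Psi(\delta_{1/a}\circ g)$. The powers $T^n=\Psi(\delta_{a^{-n}}\circ g^n)$, $n\in\Z$, come from uniformly biLipschitz maps, so they form a bounded group of linear maps. Thus $T^{n_i}\to1$ for some sequence $n_i\to\infty$.

Let $h\in G$. By \eqref{contract}, a subsequence of $g^{n_i}hg^{-n_i}$ converges to some $k\in G$ with $k(0)=0$. Since the dilations are central,
\[
\Psi(k)=\lim_i T^{n_i}\Psi(h)T^{-n_i}=\Psi(h).
\]
So $hk^{-1}$ lies in $U$ and takes $0$ to $h(0)$. As $G$ is transitive, so is $U$.
\end{proof}

\subsection{Shear maps}
Let $Z$ be the center of $W$. It is a normal subgroup of $N$. It is also a linear subspace on which the group law is addition, and conjugation by $x\in N$ acts on it as the linear map $\Ad_x$. Let $\mathcal E$ be the vector space of all maps $s:\bar N\to Z$ with $s(0)=0$, with the topology of pointwise convergence. For $s\in\mathcal E$ define the \emph{shear}
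\[
\sigma_s(x)=s(\bar x)\,x .
\]
It fixes $0$, its inverse is $\sigma_{-s}$, and
\begin{equation}\label{shear}
\sigma_s(x)^{-1}\sigma_s(y)=\Ad_{x^{-1}}\bigl(s(\bar y)-s(\bar x)\bigr)\cdot x^{-1}y .
\end{equation}
For $R>0$ put
\[
K_R=\bigl\{s\in\mathcal E:\ \bigl\|\Ad_{x^{-1}}\bigl(s(\bar y)-s(\bar x)\bigr)\bigr\|\le R\,d(x,y)\ \text{ for all }x,y\in N\bigr\}.
\]

\begin{lemma}\label{KR}
\begin{enumerate}
\item The set $K_R$ is compact and convex, and $\sigma_s$ is biLipschitz for every $s\in K_R$.
\item There is $R$ such that every $u\in U$ can be written $u=L_{u(0)}\circ\sigma_{s_u}$ with $s_u\in K_R$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The balls of $\|\cdot\|$ are closed, convex and symmetric, so the same is true of $K_R$. Taking $x=0$ shows that $K_R$ is pointwise bounded, so it is compact by Tychonoff's theorem. For $s\in K_R$, formula \eqref{shear} and the triangle inequality show that $\sigma_s$ and $\sigma_{-s}$ are Lipschitz.

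(2) Let $M$ be a common Lipschitz constant for the elements of $U$. For $u\in U$ put $\tau=L_{u(0)}^{-1}\circ u$. Then $\tau(0)=0$, $\tau(xw)=\tau(x)w$ for $w\in W$, and $\bar\tau$ is the identity. Hence $\tau(x)x^{-1}$ lies in $W$ and depends only on $\bar x$. Call it $s_u(\bar x)$.

For $w\in W$ we have $\tau(w)=w$ and $\tau(wx)=s_u(\bar x)wx$. Therefore
\[
|w^{-1}s_u(\bar x)\,w|\le d\bigl(\tau(w),\tau(wx)\bigr)+|x|\le(M+1)|x| .
\]
So the polynomial map $w\mapsto w^{-1}s_u(\bar x)w$ is bounded on $W$, and hence constant. This means that $s_u(\bar x)\in Z$. Thus $s_u\in\mathcal E$ and $\tau=\sigma_{s_u}$. Finally \eqref{shear} gives
\[
\bigl|\Ad_{x^{-1}}\bigl(s_u(\bar y)-s_u(\bar x)\bigr)\bigr|\le(M+1)\,d(x,y),
\]
so $s_u\in K_R$ with $R$ independent of $u$.
\end{proof}

\subsection{Proof of Proposition \ref{affine}}
For $s\in\mathcal E$ and $u\in U$, put $p=u(0)$ and define $s\cdot u\in\mathcal E$ by
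\[
(s\cdot u)(\bar x)=\Ad_{p^{-1}}\bigl(s(\bar p\bar x)-s(\bar p)\bigr)+s_u(\bar x).
\]
The map $s\mapsto s\cdot u$ is affine and continuous. Apply \eqref{shear} to the points $p$ and $u(x)$. Since $\overline{u(x)}=\bar p\bar x$ and $p^{-1}u(x)=s_u(\bar x)x$, we obtain
\begin{equation}\label{action}
\sigma_{s\cdot u}=L_{\sigma_s(p)}^{-1}\circ\sigma_s\circ u .
\end{equation}
In other words, $\sigma_{s\cdot u}$ is the unique map of the form $L_q\circ\sigma_s\circ u$ that fixes $0$. It follows that $s\mapsto s\cdot u$ is a right action of $U$ on $\mathcal E$.

The orbit of $0\in\mathcal E$ is $\{s_u:u\in U\}$, which lies in $K_R$. Its closed convex hull is a compact convex $U$-invariant subset of $K_R$. Since $U$ is solvable, Theorem \ref{MK} gives a fixed point $s\in K_R$. The shear $\sigma=\sigma_s$ is biLipschitz, and \eqref{action} becomes
\[
\sigma u\sigma^{-1}=L_{\sigma(u(0))}\qquad(u\in U).
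\]
As $U$ is transitive, $\sigma U\sigma^{-1}$ is the group of \emph{all} left translations of $N$.

Now let $h\in\sigma G\sigma^{-1}$. Because $U$ is normal in $G$, the map $\phi=L_{h(0)}^{-1}\circ h$ normalizes the left translations. Evaluating at $0$ gives $\phi L_x\phi^{-1}=L_{\phi(x)}$, that is, $\phi(xy)=\phi(x)\phi(y)$. So $h$ is affine. \qed

\subsection{Completing the proof of Theorem \ref{main}}
By Propositions \ref{fiber} and \ref{affine}, after a biLipschitz conjugation every $h\in G$ has the form $L_{h(0)}\circ\phi_h$ with $\phi_h$ an automorphism. By Lemma \ref{basic}, $\phi_h$ commutes with the maps $e^{tD}$. Put
\[
d_1(x,y)=\sup_{h\in G}\ \chi(h)^{-1/\lambda_1}\,d_0(hx,hy).
\]
Since $d\asymp d_0^{\lambda_1}$, Proposition \ref{scale} gives $d_1\asymp d_0$. Each distance $d_0(hx,hy)=d_0(\phi_hx,\phi_hy)$ is $D$-homogeneous, so $d_1$ is $D$-homogeneous too. Each $h\in G$ multiplies $d_1$ by $\chi(h)^{1/\lambda_1}$, so $G\subset\Sim(N,d_1)$. Since $d_0$ is maximally symmetric, a biLipschitz automorphism conjugates $\Sim(N,d_1)$ into $\Sim(N,d_0)$. The composition of all the conjugating maps is the required $F_0$. \qed

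\end{document}
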